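# Halphen Systems of Arbitrary Level and Genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single formula attaches a quadratic system of Halphen type to every noncyclic finite group of torsion points. It is solved by Eisenstein series of weight two, whose automorphism groups have arbitrarily large genus. At even level, explicit quadratic constraints are given under which every solution is modular or rational. All congruence groups, and in particular the genus zero systems of Harnad and McKay, are reached by symmetrization.

## 1. Introduction. Halphen Systems and the Genus Zero Condition.

### 1a. The Darboux–Halphen system and its extensions

The three equations
$$
w_i'=w_i(w_j+w_k)-w_jw_k,\qquad \{i,j,k\}=\{1,2,3\},\tag{1.1}
$$
were integrated by Halphen [Ha] using logarithmic derivatives of null theta functions. The automorphism group of his solution is $\Gamma(2)\subset\Gamma:=PSL(2,\mathbf Z)$. Ohyama [Oh2] associated a similar system to any second order Fuchsian equation with finite singular points $f_1,\dots,f_n$. In the variables
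$$
u=\frac{f''}{2f'},\qquad v_i=\frac{f'}{2(f-f_i)},\tag{1.2}
$$
it reads
$$
v_i'=2uv_i-2v_i^2,\qquad u'=u^2-\sum_{i,j}r_{ij}v_iv_j,\tag{1.3}
$$
and is subject to $n-2$ quadratic constraints. Harnad and McKay [HM1, HM2] solved such systems by taking $f(\tau)$ to be a replicable Hauptmodul, whose group contains some $\Gamma_0(N)$. They also showed that rational maps between Hauptmoduls induce symmetrizations of the systems. This construction requires genus zero, and the constants $f_i,r_{ij}$ must be found separately for each group.

Explicit systems have since been obtained for levels three and five [Oh3, Man], for triangle groups [Mai, BN], and, in weight one, for $\Gamma_1(p)$ with $5\le p\le19$ [HLM]. For $\Gamma(N)$, $N\geq 3$, *some* constrained quadratic system exists on general grounds. Quasimodular forms are closed under differentiation [Za], and the forms of weight two generate those of even weight with quadratic relations (see [KM]). That argument uses all cusp forms of weight two, hence on the order of $N^3$ variables, and gives no formula for the coefficients or the constraints.

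### 1b. A system for each level

The Farey tessellation descends to a triangulation of the modular curve $X(N)$, with $N$ triangles at each vertex [IS]. Place a variable at each vertex and average the right side of (1.1) over the adjacent triangles:
$$
w_a'=\frac1N\sum_{\text{triangles }(a,b,c)\text{ at }a}\big(w_aw_b+w_aw_c-w_bw_c\big).\tag{1.4}
$$
This system has fewer than $N^2$ variables and no parameters, and for $N=2$ it is (1.1). Three questions arise:

1. Does (1.4) have a modular solution with group $\Gamma(N)$, whatever the genus?
2. Are there explicit quadratic constraints under which all solutions can be found?
3. Are the systems of [HM1, HM2] symmetrizations of systems of this kind?

Theorem 1 answers the first affirmatively for all $N\ge 2$, within a larger family of systems. Theorem 2 answers the second at even level, which covers odd level once auxiliary variables are adjoined. Theorem 3 answers the third, and extends it to congruence groups of any genus. I know of no earlier closed formula for a Halphen system valid at all levels. Noncongruence groups, and initial data violating the constraints, are not treated.

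## 2. Modular solutions of Halphen systems of arbitrary level.

### 2a. Torsion points and Eisenstein series

Let $T=(\mathbf Q/\mathbf Z)^2$, written as row vectors, and let $T_N$ be its $N$-torsion subgroup. Let $A\subset T$ be a finite noncyclic subgroup. Introduce variables $w_a=w_{-a}$ for $0\ne a\in A$.

For each pair $\pm a$, choose a nonempty set $C_a\subset A\setminus\{0\}$ with $C_a+a=C_a$. Any nontrivial coset of $\langle a\rangle$ will do, and one exists because $A$ is not cyclic. The *Halphen system of $A$* is
$$
w_a'=Q_a(w):=\frac1{|C_a|}\sum_{y\in C_a}\big(w_a(w_y+w_{y+a})-w_yw_{y+a}\big).\tag{2.1}
$$
None of the results below depends on the choice of the sets $C_a$.

Let $\wp$ be the Weierstrass function of $\mathbf Z\tau+\mathbf Z$, and let $E_2,E_4,E_6$ be the normalized Eisenstein series. For $0\neq a\in T$, put $z_a=a_1\tau+a_2$ and
$$
W_a(\tau):=\frac{i\pi}{2}\sum_{m\in\mathbf Z}\frac1{\sin^2\pi(z_a+m\tau)}=\frac{i}{2\pi}\wp(z_a)+\frac{i\pi}{6}E_2(\tau).\tag{2.2}
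$$
These functions are holomorphic in the upper half-plane $\mathfrak H$. Let $\Gamma_A\subset\Gamma$ be the image of the subgroup of $SL(2,\mathbf Z)$ fixing $A$ pointwise.

**Theorem 1.** *For every injective homomorphism $\varphi:A\to T$, the functions $W^\varphi_a:=W_{\varphi(a)}$ solve (2.1). The automorphism group of the solution $W=(W_a)_{a\in A\setminus 0}$ is $\Gamma_A$.*

The second assertion is made precise and proved in Section 2b.

*Proof of the first assertion.* Put $\theta(z)=\vartheta_1(\pi z|\tau)$, $Z=\theta_z/\theta$ and $P=-Z_z=\wp+\frac{\pi^2}{3}E_2$. Then
$$
P(z_a)=-2\pi iW_a,\qquad Z(z+1)=Z(z),\qquad Z(z+\tau)=Z(z)-2\pi i .
$$
The heat equation gives $4\pi i(\ln\theta)_\tau=Z^2-P$. Differentiating twice in $z$,
$$
4\pi iP_\tau=P_{zz}-2P^2+2ZP_z .
$$
Therefore, with the right side evaluated at $z_a$,
$$
2\pi i\frac{d}{d\tau}P(z_a)=(Z+2\pi ia_1)P_z+\tfrac12P_{zz}-P^2.\tag{2.3}
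$$

Next, for $z$ not a period,
$$
\begin{aligned}
&P(y)P(y+z)-P(z)\big(P(y)+P(y+z)\big)\\
&\qquad=P_z(z)\big(Z(y)-Z(y+z)+Z(z)\big)+\tfrac12P_{zz}(z)-P(z)^2.
\end{aligned}\tag{2.4}
$$
Indeed, both sides are elliptic in $y$ and invariant under $y\mapsto-y-z$. Their only possible poles are at $0$ and $-z$. At $y=0$ both equal $P_z/y+\frac12P_{zz}-P^2+O(y)$, so their difference vanishes.

Let $a$ have order $n$, set $z=z_a$, and average (2.4) over $y,y+z,\dots,y+(n-1)z$. The terms $Z(y)-Z(y+z)$ telescope to
$$
\frac1n\big(Z(y)-Z(y+nz_a)\big)=2\pi ia_1 .
$$
The average is thus the right side of (2.3). Substituting $P=-2\pi iW$ gives (2.1), with $C_a$ any nontrivial coset of $\langle a\rangle$ in $T$. It follows for any finite union of such cosets, in particular for $\varphi(C_a)$ with $\varphi(a)$ in place of $a$. ∎

Both ingredients are known. Combining the heat equation with an addition formula is a classical route to (1.1) (see [Oh1]). The telescoped form of (2.4) is, in Jacobi's notation, a cyclic identity of Khare, Lakshminarayan and Sukhatme [KLS]. Relations among products of Eisenstein series are studied more generally in [BG, KR]. The point here is that the constant in the cyclic identity is exactly the derivative (2.3), so that no series of weight one, three or four remains.

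### 2b. Möbius invariance and automorphism groups

Adding the same constant $\mu$ to all variables gives
$$
Q_a(w+\mu)=Q_a(w)+2\mu w_a+\mu^2.\tag{2.5}
$$
Consequently, if $g\in SL(2,\mathbf C)$ has bottom row $(c,d)$, the substitution
$$
(w|g)_a(\tau):=\frac{w_a(g\tau)}{(c\tau+d)^2}-\frac{c}{c\tau+d}\tag{2.6}
$$
takes solutions to solutions. The *automorphism group* of $W$ consists of the $g\in PSL(2,\mathbf R)$ with $W|g=W$. The transformation laws of $\wp$ and $E_2$ give
$$
W_a|g=W_{ag},\qquad g\in SL(2,\mathbf Z).\tag{2.7}
$$

Since $A$ is noncyclic, it contains $T_n$ for some $n>1$. Let $\bar w$ be the mean of the $w_a$ over the points of exact order $n$. There is no nonzero modular form of weight two for $\Gamma$, so $\bar w(W)=i\pi E_2/6$. Put
$$
\mathcal V=\sum_aQ_a\frac{\partial}{\partial w_a},\qquad I_2=\mathcal V\bar w-\bar w^2,\qquad I_3=\mathcal VI_2-4\bar wI_2 .
$$
By (2.5) and Euler's identity, $I_2$ and $I_3$ are homogeneous polynomials in the differences $w_a-w_b$, of degrees $2$ and $3$. Ramanujan's equations give
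$$
I_2(W)=\frac{\pi^2}{36}E_4,\qquad I_3(W)=-\frac{i\pi^3}{54}E_6.\tag{2.8}
$$

Thus Klein's $J$ is a rational function of degree zero in the differences. If $W|g=W$, then $J\circ g=J$, and so $g\in\Gamma$. By (2.7), the condition becomes $ag=\pm a$ for each $a\in A$. A group is never the union of two proper subgroups, so the sign can be taken independent of $a$. Hence the automorphism group is $\Gamma_A$, which completes the proof of Theorem 1.

### 2c. Systems on Farey triangulations

The vertices of the triangulation of $X(N)$ are the points of exact order $N$ in $T_N\cong(\mathbf Z/N)^2$, up to sign. The neighbours of $a$, in cyclic order, are $b,b+a,\dots,b+(N-1)a$, where $\det(a,b)=1$. Take this coset for $C_a$. The equations (2.1) for the vertex variables then close among themselves, and they are precisely (1.4).

The argument of Section 2b applies with $n=N$. The three vertices $(1,0),(0,1),(1,1)$ already force $g\equiv\pm1 \pmod N$. Hence *for every $N\ge2$, the functions $W_a$ solve (1.4), with automorphism group $\Gamma(N)$.* If there are $\nu$ vertices, the genus is $1+\nu(N-6)/12$.

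**Table 1. The systems (1.4) of low level**

| $N$ | Triangulated surface | Variables | Genus |
|---|---|---|---|
| 2 | double triangle | 3 | 0 |
| 3 | tetrahedron | 4 | 0 |
| 4 | octahedron | 6 | 0 |
| 5 | icosahedron | 12 | 0 |
| 6 | torus | 12 | 1 |
| 7 | Klein's quartic | 24 | 3 |
| 8 | $X(8)$ | 24 | 5 |

*Example 2.1.* For $N=3$, adding three of the four equations gives
$$
w_i'+w_j'+w_k'=w_iw_j+w_jw_k+w_kw_i ,
$$
which are Ohyama's equations of level three [Oh3].

## 3. Constrained Systems and their General Solution.

### 3a. Quadratic constraints

Assume in this section that $A$ contains $T_2=\{0,t_1,t_2,t_3\}$. Any system (2.1) is a closed subsystem of one of this kind, obtained by replacing $A$ with $A+T_2$. Write
$$
e_i=w_{t_i},\qquad K_i=(e_j-e_i)(e_k-e_i).
$$
Call a pair $a,b$ *generic* if none of $a,b,a+b,a-b$ lies in $T_2$. Let $\mathcal X_A$ be the variety defined by
$$
(w_a-e_i)(w_{a+t_i}-e_i)=K_i\qquad(a\ne0,t_i),\tag{3.1a}
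$$
$$
\sum_{t\in T_2}w_{a+t}=4w_{2a}\qquad(a\notin T_2),\tag{3.1b}
$$
and, for generic $a,b$,
$$
4w_{a+b}w_{a-b}-2(w_{a+b}+w_{a-b})(w_{2a}+w_{2b})+\sum_{t\in T_2}w_{a+t}w_{b+t}=0.\tag{3.1c}
$$
This variety is preserved by $w\mapsto\lambda w+\mu$. For (3.1c), the check uses (3.1b).

The first two constraints are the classical half-period and duplication formulas for $\wp$. The third comes from the following identity. Expressions of this shape occur in the theory of commuting operators of type $B_2$ [OO].

**Lemma.** *With $\omega$ running over the four points of order dividing two,*
$$
\begin{aligned}
B(z,y):={}&4\wp(z+y)\wp(z-y)-2\big(\wp(z+y)+\wp(z-y)\big)\big(\wp(2z)+\wp(2y)\big)\\
&+\sum_\omega\wp(z+\omega)\wp(y+\omega)=0 .
\end{aligned}
$$

*Proof.* Fix $y$ with $2y$ not a period. At $z=y$, the coefficient of $\wp(z-y)$ is $4\wp(z+y)-2\wp(2z)-2\wp(2y)$, which vanishes to second order. Thus $B$ is regular there, and by evenness also at $z=-y$. At $z=\omega+\epsilon$,
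$$
\wp(z+y)+\wp(z-y)=2\wp(y+\omega)+O(\epsilon^2),\qquad \wp(2z)=\frac1{4\epsilon^2}+O(1),
$$
so the poles again cancel. Hence $B$ is independent of $z$. Being symmetric, it is constant.

To evaluate it, let $\omega_i$ be the half-periods, and write $e_i=\wp(\omega_i)$. By the first two formulas, $\wp$ takes the values $e_i\pm\sqrt{K_i}$ at the halves of $\omega_i$. Choose $2z=\omega_1$ and $2y=\omega_2$. Then $\wp(z\pm y)$ are the two values belonging to $\omega_3$, and the sum over $\omega$ is $(2e_1)(2e_2)$. Therefore
$$
B=4(e_3^2-K_3)-4e_3(e_1+e_2)+4e_1e_2=0 .\qquad∎
$$

### 3b. Integration of the constrained system

By a *trigonometric vector* we mean a vector
$$
s_a=\begin{cases}\sin^{-2}\pi\chi(a),&0\ne a\in S,\\ 0,&a\notin S,\end{cases}
$$
where $S\subset A$ is a cyclic subgroup, possibly trivial, and $\chi:S\to\mathbf R/\mathbf Z$ is an injective homomorphism.

**Theorem 2.** *Let $A\supset T_2$.*

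(i) *The points of $\mathcal X_A$ with $e_1,e_2,e_3$ distinct are exactly the points $\lambda W^\varphi(\tau_0)+\mu$. Here $\varphi:A\to T$ is an injective homomorphism, $\tau_0\in\mathfrak H$, $\lambda\ne0$ and $\mu\in\mathbf C$.*

(ii) *Every other point of $\mathcal X_A$ has the form $\lambda s+\mu$, with $s$ trigonometric and $\lambda\neq0$.*

(iii) *The variety $\mathcal X_A$ is invariant under (2.1). The solution through a point of type (i) is $W^\varphi|g$ for some $g\in SL(2,\mathbf C)$. It is holomorphic on $g^{-1}\mathfrak H$, whose boundary is a natural boundary. The solution through a point of type (ii) is rational:*
$$
w_a=\frac{s_a}{(c\tau+d)^2}-\frac{c}{c\tau+d}.
$$

Part (i) says that, up to scale and shift and away from the degenerate locus, the constraints describe exactly the elliptic curves with an embedding of $A$. The closest earlier result is that of Borisov, Gunnells and Popescu [BGP], who cut out $X_1(p)$ scheme-theoretically by quadrics in Eisenstein series of weight one. The statement here is set-theoretic.

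### 3c. Recovering the group law

The points listed in (i) lie in $\mathcal X_A$ by Section 3a. Conversely, let $w\in\mathcal X_A$.

*Step 1. Normalization.* Suppose first that all three $e_i$ are equal, and shift them to $0$. If $w_a\neq0$, then $a\notin T_2$, and (3.1a) makes the other three terms in (3.1b) vanish. So $w_{2a}=w_a/4\ne0$. Iterating produces infinitely many values, which is impossible. Hence $w=0$, which is case (ii) with $S$ trivial. Two cases remain.

*Smooth case: the $e_i$ are distinct.* Shift so that $\sum e_i=0$. There is a torus $E=\mathbf C/\Lambda$ whose Weierstrass function $x$ takes the values $e_i$ at the half-periods $\omega_i$. Put $S=A$ and $I=\{1,2,3\}$.

*Nodal case: exactly two $e_i$ are equal.* Relabel, shift and scale so that $(e_1,e_2,e_3)=(1,0,0)$. Put
$$
S=\{0\}\cup\{a:w_a\ne0\},\quad I=\{1\},\quad E=\mathbf R/\mathbf Z,\quad x(\xi)=\sin^{-2}\pi\xi,\quad \omega_1=\tfrac12 .
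$$
For $a\in S\setminus T_2$, the constraints give
$$
w_{a+t_2}=w_{a+t_3}=0,\qquad w_{a+t_1}=\frac{w_a}{w_a-1},\qquad w_{2a}=\frac{w_a^2}{4(w_a-1)}.\tag{3.2}
$$
If $1/w_a=\sin^2\pi\xi$ with $\xi\in\mathbf C$, the last formula says that $1/w_{2a}=\sin^22\pi\xi$. So $\sin^2(2^k\pi\xi)$ takes finitely many values as $k$ varies, and $\xi$ is real. In particular, $w_a\ge1$ on $S\setminus\{0\}$.

In both cases we may write $w_a=x(\xi_a)$ for $0\ne a\in S$, with $0\neq\xi_a\in E$ determined up to sign. Put $\xi_0=0$. For $i\in I$ we have $K_i\ne0$, so (3.1a) shows that
$$
w_a=e_i\quad\text{only for }a=t_i.\tag{3.3}
$$
By (3.1a) and (3.1b), the set $S$ is stable under doubling and under translation by $t_i$ for $i\in I$, and
$$
\xi_{a+t_i}=\pm(\xi_a+\omega_i),\qquad \xi_{2a}=\pm2\xi_a.\tag{3.4}
$$

*Step 2. The addition law.* We claim that for $a,b\in S$ we have $a\pm b\in S$ and, as unordered pairs in $E/\pm$,
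$$
\{\xi_{a+b},\xi_{a-b}\}=\{\xi_a+\xi_b,\ \xi_a-\xi_b\}.\tag{3.5}
$$
For nongeneric pairs this follows from (3.4). In the nodal case one also uses that two elements of $S$ cannot differ by $t_2$ or $t_3$.

Let $a,b$ be generic. With $t_0=0$, put
$$
H=\tfrac12(w_{2a}+w_{2b}),\qquad h_i=H-e_i,\qquad D_i=H^2-\tfrac14\sum_{t\in T_2}w_{a+t}w_{b+t_i+t}.
$$
Constraint (3.1c) for the pair $a,b+t_i$ reads
$$
(w_{a+b+t_i}-H)(w_{a-b+t_i}-H)=D_i .
$$
For $i\in I$, use (3.1a) to eliminate $w_{a\pm b+t_i}$. The polynomial $F(X)=(X-w_{a+b})(X-w_{a-b})$ then satisfies
$$
F(H)=\ell D_0,\qquad \ell K_i^2+K_ih_iF'(e_i)+(h_i^2-D_i)F(e_i)=0\quad(i\in I),\tag{3.6}
$$
where $\ell$ denotes the coefficient of $X^2$. These are homogeneous linear equations for a polynomial of degree at most two.

Let $\tilde F\ne0$ be a polynomial with roots $x(\xi_a\pm\xi_b)$, of degree one if a root is infinite. By (3.4), the quantities $H$ and $D_i$ are the corresponding expressions in $x$ at $\xi_a,\xi_b$. So the Lemma shows that $\tilde F$ also satisfies (3.6), in special positions by continuity. In the nodal case we use (3.2) and the limit $\tau\to i\infty$ of the Lemma, written for $P$ with real arguments. In this limit $P(\xi)\to\pi^2x(\xi)$ and $P(\xi+\tau/2)\to0$.

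It suffices to show that $\tilde F$ is proportional to $F$. Suppose it is not. Then (3.6) has a nonzero solution with $\ell=0$, and by the first equation this is a multiple of $X-H$. The other equations give $h_i(K_i-h_i^2+D_i)=0$. If $h_i\ne0$, substitute $D_i=h_i^2-K_i$ in the equation for $F$ to get $F(e_i)+h_iF'(e_i)=-K_i$. Expanding $F(H)$ about $e_i$ now yields
$$
D_0=D_i=h_i^2-K_i\qquad\text{whenever }i\in I,\ h_i\ne0.\tag{3.7}
$$
We show that this forces $w_{2a}=w_{2b}=e_i$ for some $i\in I$. By (3.3), that gives $2a=2b$, contrary to genericity.

In the smooth case at least two $h_i$ are nonzero, say $h_2$ and $h_3$. Since
$$
(h_2^2-K_2)-(h_3^2-K_3)=2(e_3-e_2)h_1,
$$
equation (3.7) gives $H=e_1$, and then $D_0=h_2^2-K_2=K_1$. If $\tilde F$ has degree one, then $\xi_a=\pm\xi_b$, so $w_{2a}=w_{2b}=H=e_1$. Otherwise the first equation of (3.6) says
$$
\big(x(\xi_a+\xi_b)-e_1\big)\big(x(\xi_a-\xi_b)-e_1\big)=K_1 .
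$$
By the half-period formula, $\xi_a+\xi_b=\pm(\xi_a-\xi_b+\omega_1)$. Thus one of $w_{2a},w_{2b}$ equals $e_1$. So does the other, because their mean is $e_1$.

In the nodal case, suppose first that $h_1\ne0$. Then $D_0=D_1$, which means
$$
(w_a-w_{a+t_1})(w_b-w_{b+t_1})=0 .
$$
Say the first factor vanishes. By (3.2), $w_a=2$ and $w_{2a}=1$, whence $D_0=H^2-2w_{2b}$. But (3.7) gives $D_0=H^2-2H$. So $w_{2b}=H$, and therefore $H=w_{2a}=1$, contradicting $h_1\neq0$. Thus $H=1$. Since $w_{2a},w_{2b}\ge1$, both equal $1=e_1$. This proves (3.5).

*Step 3. Removing the signs.* This is the usual argument for d'Alembert's functional equation. By Step 2, $S$ is a subgroup of $T$, so it has two generators $\alpha,\beta$. Choose the signs of $\xi_\alpha,\xi_\beta$ so that $\xi_{\alpha+\beta}=\pm(\xi_\alpha+\xi_\beta)$. Then
$$
\xi_{m\alpha+n\beta}=\pm(m\xi_\alpha+n\xi_\beta)\qquad(m,n\in\mathbf Z).
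$$
This follows from (3.5), first by induction on $m$ for $n=0,1$, and then by induction on $n$.

Since $\xi_a=0$ only for $a=0$, the assignment $m\alpha+n\beta\mapsto m\xi_\alpha+n\xi_\beta$ is a well defined injective homomorphism $S\to E$. In the smooth case, scaling $\Lambda$ to $\mathbf Z\tau_0+\mathbf Z$ gives (i). In the nodal case, $S$ is cyclic and we obtain (ii).

*Step 4. The flow.* Given an initial time $\tau_1$, there is a $g\in SL(2,\mathbf C)$ with
$$
g\tau_1=\tau_0,\qquad (c\tau_1+d)^{-2}=\lambda,\qquad -c/(c\tau_1+d)=\mu .
$$
By Theorem 1 and uniqueness, the solution through a point of type (i) is $W^\varphi|g$, and it remains in $\mathcal X_A$. The boundary is natural because $J\circ g$ is a rational function of this solution.

Finally, a trigonometric vector $s$ satisfies $Q_a(s)=0$. If $a\notin S$, then $s_a=0$, and $y,y+a$ cannot both lie in $S$. If $a\in S$, a coset of $\langle a\rangle$ outside $S$ contributes nothing. For a nontrivial coset inside $S$, apply the coset identity proved in Section 2a to the points $(0,\chi(a))$ and $(0,\chi(y))$, and let $\tau\to i\infty$. Then $W\to\frac{i\pi}2s$ and $W'\to0$, so this coset also contributes zero.

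Hence the solution through $\lambda s+\mu$ is $s|g$. It differs from its initial value only by a scale and a shift, so it stays in $\mathcal X_A$. This completes the proof of Theorem 2. ∎

*Example 3.1. Level four.* Let $x_i,y_i$ be the variables at the two opposite vertices of the octahedron whose double is $t_i$. By (3.1b), $x_i=e_i+r_i$ and $y_i=e_i-r_i$ for some $r_i$. The system (1.4) becomes (1.1) for the $e_i$, together with
$$
r_i'=(e_j+e_k)r_i .
$$
The remaining constraints reduce to $r_i^2=K_i$ for $i=1,2,3$.

## 4. Symmetrizations.

### 4a. Congruence groups of any genus

Let $A$ again be any finite noncyclic subgroup of $T$, and let $\mathfrak G\supset\Gamma_A$ be a Fuchsian group. Every Fuchsian group containing some $\Gamma(N)$ arises in this way, with $A=T_{2N}$.

Let $\mathcal F_{\mathfrak G}\subset\mathcal F_A$ be the fields of automorphic functions of $\mathfrak G$ and $\Gamma_A$. Fix a nonconstant $f\in\mathcal F_{\mathfrak G}$, and put
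$$
\mathcal K_A=\mathbf C(W_a:0\ne a\in A),\qquad \mathcal K_{\mathfrak G}=\mathcal F_{\mathfrak G}(f',f'').
$$

**Theorem 3.** (i) *$\mathcal K_{\mathfrak G}$ is a differential subfield of $\mathcal K_A$, of index $[\mathfrak G:\Gamma_A]$. If $\mathfrak G\subset\Gamma$ and $\mathfrak G$ preserves $A$, it is the field of invariants of the permutations $W_a\mapsto W_{ag}$, $g\in\mathfrak G$.*

(ii) *There is a rational function $\Phi$ of degree zero in the differences $w_a-w_b$ such that $f\circ g=\Phi(W|g)$ for all $g\in SL(2,\mathbf C)$. If $f$ is a Hauptmodul of $\mathfrak G$, the rational map*
$$
u=\frac{\mathcal V^2\Phi}{2\mathcal V\Phi},\qquad v_i=\frac{\mathcal V\Phi}{2(\Phi-f_i)}\tag{4.1}
$$
*takes the solution $W|g$ of (2.1) to the solution of (1.3) defined by $f\circ g$.*

*Proof.* The field of modular functions of level $N$ is generated by $J$ and the Fricke functions
$$
\frac{E_4E_6\,\wp(z_a)}{E_4^3-E_6^2},\qquad 0\ne a\in T_N,
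$$
on which $\Gamma$ acts by $a\mapsto ag$ [Sh, §6.1]. Take $T_N\supset A$. By Galois theory, $J$ and the Fricke functions with $a\in A$ generate $\mathcal F_A$. By (2.2) and (2.8), each generator is a rational function of degree zero in $W_a-\bar w$, $I_2$ and $I_3$. This gives $\Phi$, and (2.6) gives $\Phi(W|g)=f\circ g$. Along a solution, $\mathcal V$ acts as $d/d\tau$, so (4.1) is (1.2) for $f\circ g$. This proves (ii).

By Theorem 1, $\mathcal K_A$ is closed under differentiation, so it contains $\mathcal F_A(f',f'')$. Conversely, the functions
$$
\frac{W_a-\bar w}{f'},\qquad \frac1{f'}\Big(\bar w-\frac{f''}{2f'}\Big)\tag{4.2}
$$
belong to $\mathcal F_A$. Hence $\mathcal K_A=\mathcal F_A(f',f'')$.

This field contains $E_2,E_4,E_6$, which are algebraically independent [Za]. So $f',f''$ are algebraically independent over $\mathcal F_A$, and
$$
[\mathcal K_A:\mathcal K_{\mathfrak G}]=[\mathcal F_A:\mathcal F_{\mathfrak G}]=[\mathfrak G:\Gamma_A].
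$$
The subfield is differential because $\{f,\tau\}/f'^2$, and $h'/f'$ for each $h\in\mathcal F_{\mathfrak G}$, lie in $\mathcal F_{\mathfrak G}$.

If $\mathfrak G\subset\Gamma$ preserves $A$, then $\Gamma_A$ is normal in $\mathfrak G$. Extend the action of $\mathfrak G$ on $\mathcal F_A$ by fixing $f'$ and $f''$. The fixed field is $\mathcal K_{\mathfrak G}$, and (2.7) and (4.2) show that the action is $W_a\mapsto W_{ag}$. ∎

For $A=T_N$ and $\mathfrak G=\Gamma$, the invariant $6\bar w=i\pi E_2$ satisfies the Chazy equation. The passage from (1.1) to that equation thus persists at every level, with $\mathbf S_3$ replaced by $\Gamma/\Gamma(N)$.

### 4b. The replicable cases

Groups containing $\Gamma_0(N)$ need far fewer variables than the full level provides. Let $M=\operatorname{lcm}(2,N)$, and let $A$ be generated by $(0,1/M)$ and $(1/2,0)$. Then
$$
A\supset T_2,\qquad \Gamma_A=\Gamma_1(M)\cap\Gamma(2)\subset\Gamma_0(N),
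$$
and (2.1) has $M+1$ variables.

By Theorem 3, *every system of [HM1, HM2] attached to a replicable function of level $N$ is a symmetrization of this one system*, which Theorem 2 integrates completely. The same system serves for $\Gamma_0(N)$, $\Gamma_1(N)$ and all Fuchsian groups containing them when the genus is positive and no Hauptmodul exists.

*Example 4.1. $8E\mapsto4C$.* For $M=4$ the constrained system is the part of Example 3.1 involving $e_1,e_2,e_3,r_1$, with the single constraint $r_1^2=K_1$. Its group is conjugate to $\Gamma_0(8)$ under $\tau\mapsto\tau/2$.

This group has genus zero and four cusps, so its quasimodular forms of weight two form a space of dimension four. Both $(e_1,e_2,e_3,r_1)$ and the variables (1.2) of the rescaled Hauptmodul $8E$ are bases of that space. The two constrained systems are therefore linearly equivalent. The symmetrization $8E\mapsto4C$ of [HM1] becomes the quotient by $r_1\mapsto-r_1$, which leaves (1.1).
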